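\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\car}{car}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}

\begin{document}

\title{On Maximal Subgroups of Residually Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely generated residually finite group whose maximal subgroups all have finite index, while a subgroup of index two has a finitely generated maximal subgroup of infinite index.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a group $G$ is {\it engulfed} if it is not dense in the profinite topology, that is, if some proper finite index subgroup of $G$ contains it. When this holds for all proper finitely generated subgroups, $G$ is said to have the {\it engulfing property}. The notion comes from the study of $3$-manifold groups \cite{Long}, \cite{NW}.

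A group is called MF if each of its maximal subgroups has finite index. In a finitely generated group every proper subgroup lies in a maximal one. Such a group is therefore MF exactly when all of its proper subgroups, finitely generated or not, are engulfed. Examples include polycyclic groups and, by a theorem of E. Pervova \cite{Per}, the first Grigorchuk group.

Two results describe how the property MF behaves within a commensurability class. The first is due to G. Margulis and G. Soifer, the second to R. Grigorchuk and J. Wilson.

\vspace{.3cm}
\noindent {\bf Theorem A.} (\cite{MS}) {\it A finitely generated linear group is MF if and only if it is virtually solvable.}

\vspace{.3cm}
\noindent {\bf Theorem B.} (\cite[Lemma 1]{GW}) {\it A finitely generated group with an MF subgroup of finite index is itself MF.}
\vspace{.3cm}

These leave open whether MF passes {\it down} to subgroups of finite index. By Theorem A it does for linear groups. It also does for the Grigorchuk group and the Gupta--Sidki $3$-group, by arguments using their special structure \cite{GW}, \cite{Gar}. In the general setting Y. de Cornulier \cite{Cor} works with two formally stronger properties, (PF) and (LPF). For a finitely generated group they say that every finite index subgroup is MF or, respectively, has the engulfing property. As far as we know, it has not been decided whether they really are stronger.

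We show that they are, even for residually finite groups.

\begin{thm}\label{thm:example}
For every integer $d\ge 2$ there is a $2$-generated, torsion-free, residually finite group $G$ with a normal subgroup $N$ of index $d$ such that
\begin{itemize}
\item every maximal subgroup of $G$ has finite index;
\item $N$ has a maximal subgroup of infinite index which is free of finite rank.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:comm}
In the class of finitely generated residually finite groups, neither MF nor the engulfing property is inherited by subgroups of index $2$. In particular, neither is invariant under commensurability or quasiisometry.
\end{cor}

The examples come from a general statement about quotients of hyperbolic groups. Let $\fC$ be the class of non-cyclic torsion-free word hyperbolic groups that act properly and cocompactly on a CAT(0) cube complex. It contains the non-abelian free groups of finite rank. We write $H^x=xHx^{-1}$, and call $H\le G$ {\it malnormal} if $H\cap H^x=\{1\}$ for all $x\in G\setminus H$.

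\begin{thm}\label{thm:main}
Let $\Gamma\in\fC$ and let $H$ be a proper, non-cyclic, malnormal, quasiconvex subgroup of $\Gamma$. Let $N$ be a normal subgroup of finite index in $\Gamma$ containing $H$. Then there is an epimorphism $\pi$ from $\Gamma$ onto a torsion-free residually finite group $G$, with $\ker\pi\le N$, such that
\begin{itemize}
\item[(a)] $\pi$ is injective on $H$, and $\pi(H)$ is malnormal and of infinite index in $G$;
\item[(b)] the profinite closure of $\pi(H)$ in $G$ is $\pi(N)$;
\item[(c)] every subgroup of $G$ is abelian, or has finite index, or lies in a conjugate of $\pi(H)$.
\end{itemize}
\end{thm}

In this group one can say exactly which finite index subgroups are MF.

\begin{cor}\label{cor:criterion}
In the notation of Theorem \ref{thm:main}, let $M$ be a subgroup of finite index in $G$. If $M\not\le\pi(N)$, then $M$ is MF. If $M\le\pi(N)$, then $M\cap\pi(H)$ is a finitely generated maximal subgroup of infinite index in $M$.
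\end{cor}

All of these statements are proved in Section \ref{sec:limit}. The group $G$ is a direct limit of small cancellation quotients, as in A. Ol'shanskii's construction of Tarski monsters \cite{Ol}. Quotients of this kind that preserve a given quasiconvex subgroup were studied by A. Minasyan \cite{Min2}. To make the limit residually finite we place the new relators in deeper and deeper finite index subgroups, an idea used by A. Ol'shanskii and D. Osin \cite{OO}. The closest earlier examples known to us are due to M. Ershov and A. Jaikin-Zapirain \cite{EJ}. They are infinite residually finite torsion groups, obtained by Golod--Shafarevich methods, in which every finitely generated subgroup is finite or of finite index.

Most of our work goes into keeping the intermediate groups residually finite. We keep them in $\fC$, using D. Wise's cubical small cancellation theory \cite{Wise} in the form given by D. Futer and D. Wise \cite{FW} (see also \cite{AH}). That theory requires relators to have short overlaps with hyperplanes. Our relators have to run along a prescribed subgroup, which may stabilize a hyperplane. So we change the cube complex before each step (Theorem \ref{thm:recub}). The new walls are assembled from pieces of old hyperplanes. This is a variant of the bending construction of E. Fioravanti and M. Hagen \cite{FH}.

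\section{Preliminaries}

We refer to \cite{CDP} for hyperbolic groups and spaces. Given a finite symmetric generating set $\cA$ of $G$, we write $|x|$ for the word length of $x\in G$, and $\|p\|$ for the length of a path or a word $p$. A path is {\it $(\lambda,c)$-quasigeodesic} if the ends of each subpath $p$ are at distance at least $\lambda\|p\|-c$.

Two standard facts about hyperbolic spaces will be used freely \cite[Ch. 3]{CDP}. First, a $(\lambda,c)$-quasigeodesic, finite or bi-infinite, is at uniformly bounded Hausdorff distance from any geodesic with the same ends. Second, for all $\lambda_0,c_0$ there are $\lambda,c,n_0$ such that a path is $(\lambda,c)$-quasigeodesic whenever its subpaths of length at most $n_0$ are $(\lambda_0,c_0)$-quasigeodesic.

A finitely generated subgroup of a hyperbolic group is quasiconvex if and only if it is undistorted. In a torsion-free hyperbolic group each element $g\ne1$ lies in a unique maximal cyclic subgroup, which is quasiconvex and malnormal. A non-cyclic subgroup of such a group is not virtually abelian.

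\begin{lemma}\label{lem:avoid}{\rm (\cite[Prop. 1]{Min1})}
Let $H$ and $L$ be subgroups of a hyperbolic group $G$, with $H$ quasiconvex. If $L\cap H^x$ has infinite index in $L$ for all $x\in G$, then some $g\in L$ of infinite order satisfies $\langle g\rangle\cap H^x=\{1\}$ for all $x\in G$.
\end{lemma}

Let $\cR$ be a finite set of reduced words over $\cA$, closed under inversion and cyclic permutation. It satisfies the condition $C(\varepsilon,\mu,\lambda,c,\rho)$ of \cite{Ol} if its words are $(\lambda,c)$-quasigeodesic and of length at least $\rho$, and the following holds. Whenever $R\equiv UV$ and $R'\equiv U'V'$ belong to $\cR$, and
$$U'=YUZ,\qquad YRY^{-1}\ne R'\qquad\mbox{in }G$$
for some words $Y,Z$ of length at most $\varepsilon$, one has $\max\{\|U\|,\|U'\|\}<\mu\|R\|$.

We state Ol'shanskii's version of Greendlinger's lemma in terms of paths rather than diagrams.

\begin{lemma}\label{lem:green}{\rm (\cite[Lemma 6.6]{Ol})}
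Let $G$ be hyperbolic and $0<\lambda\le1$. For every sufficiently small $\mu>0$ and every $c\ge0$ there are $\varepsilon,\rho$ with the following property. Suppose that $\cR$ satisfies $C(\varepsilon,\mu,\lambda,c,\rho)$, and put $\bar G=G/\langle\!\langle\cR\rangle\!\rangle$. Let $\gamma_1\cdots\gamma_t$, $t\le4$, be a loop in the Cayley graph of $\bar G$. Assume that the label of each $\gamma_i$ is geodesic in $G$ and that the label of the loop is non-trivial in $G$.

Then there is a loop, labelled by some $R\in\cR$, with non-overlapping arcs $p_1,\dots,p_t$ (some of which may be absent) such that
$$\textstyle\sum_i\|p_i\|>(1-23\mu)\|R\|.$$
The ends of each arc $p_i$ are joined to the ends of a subpath of $\gamma_i$ by paths of length at most $\varepsilon$, and the resulting quadrangle has a label that is trivial in $G$.
\end{lemma}

Now let $G\in\fC$ act properly and cocompactly on a CAT(0) cube complex $X$. The action is free and $X$ is locally finite. Distances and geodesics are always taken in the $1$-skeleton of $X$, which is a hyperbolic graph. The distance between two vertices is the number of hyperplanes separating them. Halfspaces are convex, and so is the {\it carrier} $\car(P)$ of a hyperplane $P$, the union of the closed cubes meeting $P$. The stabilizer of $P$ acts cocompactly on $\car(P)$, hence is quasiconvex.

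We always replace $X$ by its cubical subdivision. Then no element of $G$ exchanges the two sides of a hyperplane, and every non-trivial element translates along a bi-infinite geodesic, called an {\it axis} \cite{Hag}. The stabilizer of a hyperplane of the subdivision lies in the stabilizer of an original hyperplane.

\begin{lemma}\label{lem:agol}{\rm (\cite[Thm. 1.1]{Agol}, \cite{HW})}
Every $G\in\fC$ is residually finite, and its quasiconvex subgroups are closed in the profinite topology.
\end{lemma}

The {\it frontier} of a set $U$ of vertices of $X$ consists of the vertices of $U$ having a neighbour outside $U$. The next statement is M. Sageev's construction, together with his cocompactness theorem.

\begin{lemma}\label{lem:sageev}{\rm (\cite{Sag1}, \cite{Sag2}; see also \cite[\S\S3, 7]{HrW})}
Let $U_1,\dots,U_t$ be non-empty proper sets of vertices of $X$. Suppose that the frontier of each $U_i$ is quasiconvex and consists of finitely many orbits of the stabilizer of $U_i$. Call the partitions $\{xU_i,\,X^{(0)}\setminus xU_i\}$, $x\in G$, walls.

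Then $G$ acts cocompactly on a CAT(0) cube complex $X'$ whose hyperplanes are in equivariant bijection with the walls. There is an equivariant map from the vertices of $X$ to those of $X'$ such that the distance between the images of two vertices is the number of walls separating them.
\end{lemma}

Finally, we need the cubulation criterion of Futer and Wise. Suppose that $r_1,\dots,r_s\in G\setminus\{1\}$ and that $\widetilde Y_i\subseteq X$ is a convex subcomplex, containing an axis of $r_i$, on which $\langle r_i\rangle$ acts cocompactly. The complex $Y_i=\langle r_i\rangle\backslash\widetilde Y_i$ deformation retracts onto a closed geodesic. Its systole is the translation length $\tau_i$ of $r_i$.

\begin{lemma}\label{lem:FW}{\rm (\cite[Lemma 3.4, Thm. 3.5]{FW})}
Assume that for each $i$:
\begin{itemize}
\item $\langle r_i\rangle$ is a maximal cyclic subgroup of $G$;
\item the intersection of $\widetilde Y_i$ with any carrier, or with any translate $x\widetilde Y_j\ne\widetilde Y_i$, has diameter less than $\tau_i/20$;
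\item each hyperplane of $Y_i$ has contractible complement, and its carrier is embedded and has diameter less than $\tau_i/20$.
\end{itemize}
Then $G/\langle\!\langle r_1,\dots,r_s\rangle\!\rangle$ is hyperbolic and acts freely, properly and cocompactly on a CAT(0) cube complex. In particular, it is torsion-free.
\end{lemma}

\section{Auxiliary Facts}

The first lemma says that a connected union of convex sets is uniformly quasiconvex if few of the sets come close to any one point.

\begin{lemma}\label{lem:chain}
Consider a connected graph whose geodesic triangles are $\delta$-slim. Let $k\in\N$ and $\kappa=2k\delta$. Suppose we are given a family of convex subgraphs such that each ball of radius $2\kappa$ meets at most $k$ of them. If $C_1,\dots,C_m$ belong to the family and $C_i\cap C_{i+1}\ne\emptyset$ for all $i<m$, then every geodesic from a vertex of $C_1$ to a vertex of $C_m$ lies in the closed $\kappa$-neighbourhood of $C_1\cup\dots\cup C_m$.
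\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. A chain with a repetition can be shortened, so we may assume that the $C_i$ are distinct. Let $x_0\in C_1$ and $x_m\in C_m$ be the ends of the geodesic, let $p$ be a point on it, and choose vertices $x_i\in C_i\cap C_{i+1}$.

Let $I$ be the set of indices $i$ such that $d(p,C_i)\le2\kappa$. Then $|I|\le k$. The induction hypothesis and the triangle $x_0x_{m-1}x_m$ show that $p$ is within $\kappa+\delta$ of some $C_i$, so $I\ne\emptyset$.

Join $x_0$ to $x_m$ by a broken geodesic as follows. For each $i\in I$ use a segment $[x_{i-1},x_i]\subseteq C_i$. For each maximal interval $\{i,\dots,j\}$ of indices outside $I$ use one segment $[x_{i-1},x_j]$. There are at most $2k+1$ segments, so $p$ is within $2k\delta=\kappa$ of one of them. By induction, a segment of the second kind lies within $\kappa$ of $C_i\cup\dots\cup C_j$, so its distance from $p$ exceeds $\kappa$. Hence $p$ is within $\kappa$ of a segment of the first kind.
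\end{proof}

In the next two lemmas, $G\in\fC$ acts on $X$ as in the previous section.

\begin{lemma}\label{lem:far}
For every $r\ge0$ there is a normal subgroup $G'$ of finite index in $G$ such that distinct hyperplanes in the same $G'$-orbit have carriers at distance greater than $r$.
\end{lemma}

\begin{proof}
Let $A$ be the stabilizer of a hyperplane $P$. The elements $x\notin A$ with $d(\car(P),\car(xP))\le r$ form finitely many double cosets $Ax_iA$. By Lemma \ref{lem:agol} there is a normal subgroup $G'$ of finite index with $x_i\notin AG'$ for all $i$. It misses these double cosets. Being normal, it has the required property for all translates of $P$. Now intersect such subgroups over the finitely many $G$-orbits of hyperplanes.
\end{proof}

We say that a hyperplane {\it splits} a set of vertices if the set has points on both sides of it. It is essential below that $k$ does not depend on $r$.

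\begin{lemma}\label{lem:sparse}
For every $g\in G\setminus\{1\}$ there is $k\in\N$ with the following property. Given $r\ge0$, a hyperplane $P_0$ and a vertex $o\in\car(P_0)$, there is a set $\cK$ of hyperplanes, invariant under a finite index subgroup of $G$, such that
\begin{itemize}
\item[(i)] each ball of radius $r$ meets the carriers of at most $k$ members of $\cK$;
\item[(ii)] $P_0\in\cK$, and no other member has a carrier within distance $r$ of $o$;
\item[(iii)] if $h$ is conjugate to a non-trivial power of $g$, then every $\langle h\rangle$-orbit of vertices is split by a member of $\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_0$ be given by Lemma \ref{lem:far} for the distance $0$. Let $\cO_1,\dots,\cO_s$ be the $G_0$-orbits of hyperplanes, and put $k=s+1$. The hyperplanes in $\cO_j$ are disjoint, so they are the edges of a dual tree $T_j$, on which $G_0$ acts without inversions. The distance between two vertices of $X$ is the sum of the distances between their images in the trees $T_j$.

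Passing to a power, we may assume that $g\in G_0$. Each $G$-conjugate of $g$ has unbounded orbits in $X$, so it acts hyperbolically on some $T_j$. Let $\cG_j$ be the set of $G$-conjugates of $g$ that are hyperbolic on $T_j$. This set consists of finitely many $G_0$-conjugacy classes. Hence there is $r_0$ such that, for all $j$ and all $h\in\cG_j$, consecutive edges of the axis of $h$ in $T_j$ are hyperplanes with carriers at distance at most $r_0$. Increasing $r$ only strengthens the claim, so let $r\ge r_0$. Choose $G_1\le G_0$ as in Lemma \ref{lem:far} for the distance $2r$.

Fix $j$. We first construct a finite index subgroup $G_2\le G_1$ and a homomorphism $\psi:G_2\to\Z$ such that
\begin{itemize}
\item $\psi$ vanishes on the $G_2$-stabilizer of each member of $\cO_j$;
\item $\psi$ is injective on $\langle h\rangle\cap G_2$ for each $h\in\cG_j$.
\end{itemize}
Let $\Phi$ be the fundamental group of the finite graph $G_1\backslash T_j$. The natural epimorphism $G_1\to\Phi$ kills the stabilizers of vertices and edges. For $h\in\cG_j$, consecutive edges of the axis of $h$ lie in different $G_1$-orbits, so the axis projects to a path without backtracking. Therefore $\langle h\rangle\cap G_1$ embeds in $\Phi$.

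These images form finitely many conjugacy classes of cyclic subgroups of the free group $\Phi$. By M. Hall's theorem \cite{Hall}, a representative of each class is a retract of a finite index subgroup. Let $\Phi'$ be a normal finite index subgroup of $\Phi$ contained in all of these finite index subgroups, and let $G_2$ be its preimage. Then every $\langle h\rangle\cap G_2$ embeds in the abelianization of $\Phi'$, and only finitely many images occur. Some homomorphism from this free abelian group to $\Z$ is non-zero on all of them. This gives $\psi$.

Let $P_1,\dots,P_l$ represent the $G_2$-orbits in $\cO_j$. For $y\in G_2$ we say that $yP_i$ has {\it type} $i$ and {\it height} $\psi(y)$; this is well defined. Choose $D\in\N$ so that
\begin{itemize}
\item members of $\cO_j$ whose carriers are at distance at most $2r$ have heights differing by at most $D$;
\item members of $\cO_j$ whose carriers come within $r$ of $o$ have heights in $[-D,D]$;
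\item $\psi(\langle h\rangle\cap G_2)$ has index at most $D$ in $\Z$ for each $h\in\cG_j$.
\end{itemize}
The first condition can be met because there are finitely many $G_2$-orbits of such pairs and the difference of heights is $G_2$-invariant.

Put $n=3D(l+1)$. Let $\cK_j$ consist, for $i=1,\dots,l$, of the hyperplanes of type $i$ whose height is congruent modulo $n$ to one of
$$3iD,\ 3iD+1,\ \dots,\ 3iD+D-1.$$
This set is invariant under $\psi^{-1}(n\Z)$. In $\Z/n\Z$ the $l$ intervals above are at distance greater than $D$ from one another and from $0$. So no member of $\cK_j$ has a carrier within $r$ of $o$. Moreover, two members with carriers at distance at most $2r$ have the same type, and hence coincide by the choice of $G_1$. Thus a ball of radius $r$ meets at most one carrier from $\cK_j$.

Let $h\in\cG_j$ and let $P$ be an edge of its axis in $T_j$. The translates of $P$ under $\langle h\rangle\cap G_2$ all have the same type. Their heights form a bi-infinite arithmetic progression with difference between $1$ and $D$, so one of these translates belongs to $\cK_j$. Being an edge of the axis, it splits every orbit of every non-trivial power of $h$.

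The set $\cK=G_1P_0\cup\cK_1\cup\dots\cup\cK_s$ now satisfies (i)--(iii).
\end{proof}

We turn to the words that will serve as relators; they are of a standard kind (compare \cite{Ol}). Let $G$ be a torsion-free hyperbolic group, let $g\ne1$, and let $E$ be the maximal cyclic subgroup containing $g$. Take $a_1,\dots,a_s,b\in G\setminus E$, and assume that $\cA$ contains $g,b,a_1,\dots,a_s$. For $q,n\in\N$ put
$$m=sqn,\qquad m_{ij}=m+\bigl((i-1)q+j\bigr)n\qquad(1\le i\le s,\ 1\le j\le q),$$
\begin{equation}\label{eq:rel}
R_i\equiv a_i\,g^{m_{i1}}\,b\,g^{m_{i2}}\,b\cdots b\,g^{m_{iq}}.
\end{equation}
The exponents $m_{ij}$ are distinct multiples of $n$ lying in $(m,2m]$, and $\|R_i\|>qm$.

A {\it line} is a bi-infinite path in the Cayley graph of $G$ labelled by $\cdots R_iR_iR_i\cdots$ for some $i$, considered up to a shift of the parameter. Its {\it blocks} are the maximal subpaths labelled by powers of $g$.

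\begin{lemma}\label{lem:lines}
There are $\lambda,c$, independent of $q$ and $n$, such that all lines are $(\lambda,c)$-quasigeodesic once $n$ is large enough.

Further, let $\varepsilon\ge0$ and let $A$ be a quasiconvex subgroup with $\langle g\rangle\cap A^x=\{1\}$ for all $x\in G$. If $n$ is large enough, then a subpath $p$ of a line $\ell$ has length at most $10m$ in each of the following cases:
\begin{itemize}
\item[(i)] both ends of $p$ are within $\varepsilon$ of one left coset of $A$;
\item[(ii)] both ends of $p$ are within $\varepsilon$ of one line $\ell'\ne\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\notin E$, a path labelled by $\cdots ggxgg\cdots$ consists of two quasigeodesic rays with different ends, so it is quasigeodesic. Every subpath of a line of length at most $n$ lies on such a path with $x\in\{a_1,\dots,a_s,b\}$. This proves the first assertion. Below, ``bounded'' and ``close'' refer to constants independent of $n$.

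Suppose that a block has more vertices within distance $r$ of a coset $yB$, $B\le G$, than there are elements of length at most $r$. Then two of them, $zg^t$ and $zg^{t'}$, lie in the same set $yBw$, and so
\begin{equation}\label{eq:pigeon}
zg^{t-t'}z^{-1}\in B^y,\qquad t\ne t'.
\end{equation}
For $B=A$ this is impossible. For $B=E$ it implies, by malnormality, that the vertices of the block lie in $yE$.

In case (i) the whole of $p$ is close to the coset of $A$. Hence $p$ contains no block, and $\|p\|\le10m$.

Each block has its vertices in one left coset of $E$, and consecutive blocks lie in different cosets. In fact any two blocks of a line lie in different cosets. Otherwise the part of the line between them would be close to their common coset, and \eqref{eq:pigeon} would put the block following the first one into this coset.

In case (ii) suppose that $\|p\|>10m$. Then $p$ contains three consecutive blocks $B_1,B_2,B_3$, all close to $\ell'$. The points of $\ell'$ close to $B_t$ lie on a subpath whose length is at most a bounded multiple of $m$. That subpath meets a bounded number of blocks. By \eqref{eq:pigeon}, those which do not lie in the coset of $B_t$ are close to only a bounded number of vertices of $B_t$. So $\ell'$ has a block $B_t'$ in the coset of $B_t$, necessarily unique, and all of $B_t$ is close to $B_t'$.

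The last vertex of $B_2$ is close to both $B_2'$ and $B_3'$. Since $\ell'$ is quasigeodesic and its blocks are long, $B_2'$ and $B_3'$ are adjacent, and this vertex is close to the end of $B_2'$ facing $B_3'$. In the same way the first vertex of $B_2$ is close to the other end of $B_2'$, which faces $B_1'$.

Identify the common coset of $B_2$ and $B_2'$ with $\Z$. The two blocks become increasing arithmetic progressions with the same difference and with close ends. Hence $B_3'$ follows $B_2'$ on $\ell'$, and the lengths of $B_2$ and $B_2'$ differ by a bounded amount. These lengths are multiples of $n$, so they are equal. As the $m_{ij}$ are distinct, the element $y\in G$ carrying $B_2$ to $B_2'$ carries $\ell$ to $\ell'$ and $B_3$ to $B_3'$. It preserves two different left cosets of the malnormal subgroup $E$. Therefore $y=1$ and $\ell=\ell'$, a contradiction.
\end{proof}

\section{Cubulations avoiding an element}

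\begin{thm}\label{thm:recub}
Let $G\in\fC$ and $g\in G\setminus\{1\}$. Then $G$ acts properly and cocompactly on a CAT(0) cube complex in which no hyperplane is stabilized by a non-trivial power of $g$.
\end{thm}

\begin{proof}
Start with any proper cocompact action on a CAT(0) cube complex $X$, subdivided as usual. Choose $\delta\in\N$ such that geodesic triangles in $X$ are $\delta$-slim. Let $k$ be given by Lemma \ref{lem:sparse} and put $\kappa=2k\delta$. Let $\beta\in\N$ bound the number of hyperplanes whose carriers meet a ball of radius $\kappa$, and put
$$r=2\beta+1+2\kappa.$$

Let $e$ run over representatives of the $G$-orbits of edges of $X$. Choose an endpoint $o$ of $e$, let $P_e$ be the hyperplane dual to $e$, and apply Lemma \ref{lem:sparse} to $r$, $P_e$ and $o$. We obtain a set $\cK$, invariant under a finite index subgroup $G'$. Let $\cK_e$ consist of the members of $\cK$ joined to $P_e$ by a chain in $\cK$ in which consecutive carriers intersect. The union $Z_e$ of the carriers of the members of $\cK_e$ is connected.

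Let $U_e$ be the set of vertices that no member of $\cK_e$ separates from $o$. It is convex, and it does not contain the other endpoint of $e$. An edge starting in $U_e$ leaves $U_e$ exactly when it is dual to a member of $\cK_e$. So the frontier of $U_e$ is $F_e=U_e\cap Z_e$, and $o\in F_e$. We establish four properties of these sets.

\smallskip
{\bf 1.} {\it Every vertex $v$ of a geodesic with ends in $F_e$ is within $\kappa$ of $F_e$.}

By convexity $v\in U_e$, and by Lemma \ref{lem:chain} we have $d(v,Z_e)\le\kappa$. A shortest path from $v$ to $Z_e$ crosses no member of $\cK_e$, so it ends in $F_e$.

\smallskip
{\bf 2.} {\it The stabilizer of $U_e$ has finitely many orbits on $F_e$.}

The group $G'$ has finitely many orbits of pairs $(P,v)$, where $P$ is a hyperplane and $v$ is a vertex of $\car(P)$. Suppose that $x\in G'$ takes one pair with $P\in\cK_e$ and $v\in U_e$ to another such pair. Then $x\cK_e=\cK_e$, and consequently $xU_e=U_e$.

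\smallskip
{\bf 3.} {\it No conjugate $h$ of a non-trivial power of $g$ preserves $U_e$.}

Otherwise $\langle h\rangle o\subseteq F_e$. Some $P\in\cK$ splits this orbit. Since $Z_e$ is connected, it contains an edge dual to $P$, so $P\in\cK_e$. But no member of $\cK_e$ splits $U_e$.

\smallskip
By properties 1 and 2, Lemma \ref{lem:sageev} applies to the sets $U_e$. It gives a system of walls and a cocompact action of $G$ on a CAT(0) cube complex $X'$. If an element preserves a wall, its square preserves both halves. So by property 3 no non-trivial power of $g$ stabilizes a hyperplane of $X'$.

\smallskip
{\bf 4.} {\it For every bi-infinite geodesic $(v_t)_{t\in\Z}$ in $X$, some wall has all $v_t$ with $t\le0$ on one side and all $v_t$ with $t\ge2\beta+1$ on the other.}

The $2\beta+1$ edges between $v_0$ and $v_{2\beta+1}$ are dual to distinct hyperplanes. One of these hyperplanes has its carrier at distance greater than $\kappa$ from both $v_0$ and $v_{2\beta+1}$. After a translation we may assume that the corresponding edge is one of the representatives $e$.

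The segment from $v_0$ to $v_{2\beta+1}$ and its $\kappa$-neighbourhood lie within distance $r$ of $o$. There the only carrier from $\cK_e$ is $\car(P_e)$. Hence exactly one of $v_0$, $v_{2\beta+1}$ lies in $U_e$, and both are at distance greater than $\kappa$ from $F_e$. Since $o\in F_e$, property 1 shows that the rays $(v_t)_{t\le0}$ and $(v_t)_{t\ge2\beta+1}$ miss $F_e$. So each of them stays on one side of the wall defined by $U_e$.

\smallskip
Finally, let $h\ne1$ and apply property 4 to an axis of $h$. The resulting wall cuts a finite non-empty set of edges of the axis, so its $\langle h\rangle$-translates are distinct. Each of them separates $h^{-t}v_0$ from $h^tv_0$ for all large $t$. Hence $h$ has unbounded orbits in $X'$ and stabilizes no cube. A cocompact action with trivial cube stabilizers is proper.
\end{proof}

\section{Quotients preserving a malnormal subgroup}

The following theorem provides one step of the construction. The subgroup $H$ in it is allowed to be trivial.

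\begin{thm}\label{thm:step}
Let $G\in\fC$, let $H$ be a proper malnormal quasiconvex subgroup, and let $L$ be a non-cyclic subgroup not contained in a conjugate of $H$. Let $K$ be a normal subgroup of finite index in $G$, and let $S\subseteq G$ be finite. Then there is an epimorphism $\varphi:G\to\bar G$ with $\bar G\in\fC$ such that
\begin{itemize}
\item[(a)] $\ker\varphi\le K$ and $\varphi(K)\le\varphi(L)$;
\item[(b)] $\varphi$ is injective on $S$ and on $H$;
\item[(c)] $\varphi(H)$ is a proper malnormal quasiconvex subgroup of $\bar G$.
\end{itemize}
\end{thm}

\begin{proof}
Enlarge $S$ so that it contains $1$ and a non-trivial commutator. Then (b) will imply that $\bar G$ is not cyclic.

The subgroup $L_0=L\cap K$ is not cyclic. If $L_0\cap H^x$ had finite index in $L_0$, then $H^x$ would contain a non-trivial normal subgroup of $L$, and malnormality would give $L\le H^x$. So by Lemma \ref{lem:avoid} there is a non-trivial $g\in L_0$ with $\langle g\rangle\cap H^x=\{1\}$ for all $x$. Let $X$ be the subdivision of the complex given by Theorem \ref{thm:recub} for $g$. Let $A_1,\dots,A_l$ be the stabilizers of representatives of the $G$-orbits of its hyperplanes. Then Lemma \ref{lem:lines} applies to each of $H,A_1,\dots,A_l$.

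Let $E$ be the maximal cyclic subgroup containing $g$. Choose $b\in L_0\setminus E$ and generators $a_1,\dots,a_s$ of $K$ lying outside $E$. This is possible because we can include $b$ among the generators and replace any generator $a\in E$ by $ab$. Let $r_i\in K$ be the element represented by the word $R_i$ in \eqref{eq:rel}, and let $\varphi$ be the natural map onto
$$\bar G=G/\langle\!\langle r_1,\dots,r_s\rangle\!\rangle.$$
The relations give $\varphi(a_i)\in\varphi(L)$, so (a) holds. We prove the other claims by choosing first $q$ and then $n$ sufficiently large. Let $\lambda\le1$ and $c$ be as in Lemma \ref{lem:lines}.

\smallskip
{\bf Step 1: $\bar G$ is torsion-free, hyperbolic and cubulated.}
In this step ``uniform'' means independent of $q$ and $n$. Let $\ell_i$ be the line that reads $R_iR_i\cdots$ from the vertex $1$. Its stabilizer is $\langle r_i\rangle$, because the exponents in $R_i$ are distinct. Two lines with the same ends at infinity are at uniformly bounded Hausdorff distance, so they coincide by Lemma \ref{lem:lines}(ii). A root of $r_i$ fixes the ends of $\ell_i$ and hence preserves $\ell_i$. Thus $\langle r_i\rangle$ is maximal cyclic.

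Fix an orbit map $G\to X$, which is a quasiisometry. An axis $\alpha_i$ of $r_i$ is at uniformly bounded Hausdorff distance from the image of $\ell_i$. Since $|r_i^t|\ge\lambda t\|R_i\|-c$ for all $t\in\N$, the translation length satisfies $\tau_i\ge\sigma qm$ for a uniform $\sigma>0$.

Let $\widetilde Y_i$ be the smallest convex subcomplex containing $\alpha_i$. The hyperplanes crossing it are exactly those crossing $\alpha_i$. We claim that it lies in a uniform neighbourhood of $\alpha_i$. Indeed, let $v\in\widetilde Y_i$ be a vertex and let $u$ be a nearest vertex of $\alpha_i$. A hyperplane separating $u$ from $v$ has a convex carrier that meets both $[u,v]$ and $\alpha_i$. By hyperbolicity this carrier passes uniformly close to $u$. So the number $d(u,v)$ of such hyperplanes is uniformly bounded. In particular, $Y_i=\langle r_i\rangle\backslash\widetilde Y_i$ is compact.

Every carrier is at uniformly bounded Hausdorff distance from the image of a left coset of some $A_j$. Lemma \ref{lem:lines} therefore gives a uniform $\sigma'$ such that, for large $n$, the intersection of $\widetilde Y_i$ with a carrier, or with a translate $x\widetilde Y_j\ne\widetilde Y_i$, has diameter at most $\sigma'm$. If $q>20\sigma'/\sigma$, this is less than $\tau_i/20$.

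It follows that the carrier in $\widetilde Y_i$ of a hyperplane $P$ of $\widetilde Y_i$ has diameter less than $\tau_i/20$. It is thus disjoint from its other $\langle r_i\rangle$-translates and embeds in $Y_i$. These translates of $P$ all cross $\alpha_i$, so their dual tree is a line. They cut $\widetilde Y_i$ into contractible slabs, which $\langle r_i\rangle$ permutes freely and transitively. The complement of the image of $P$ in $Y_i$ is homeomorphic to one slab. All the assumptions of Lemma \ref{lem:FW} are now verified.

\smallskip
{\bf Step 2: the small cancellation condition.}
Fix $\mu\le\lambda/60$ small enough for Lemma \ref{lem:green}, and take the corresponding $\varepsilon$ and $\rho$. We also require $q\ge10/\mu$. Let $\cR$ consist of the cyclic permutations of the words $R_i^{\pm1}$. Then
\begin{equation}\label{eq:small}
10m<\mu\|R\|\qquad\mbox{for all }R\in\cR.
\end{equation}

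We check that $\cR$ satisfies $C(\varepsilon,\mu,\lambda,c,\rho)$ for large $n$. Words $U,U'$ as in that condition label subpaths of lines, read forwards or backwards, whose corresponding ends are at distance at most $\varepsilon$. If the lines differ, both subpaths have length at most $10m$ by Lemma \ref{lem:lines}(ii). If the lines coincide and are read in opposite directions, both lengths are bounded in terms of $\lambda,c,\varepsilon$, hence are again at most $10m$. If they coincide and are read in the same direction, then $YRY^{-1}=R'$ in $G$, which is excluded. So the condition follows from \eqref{eq:small}.

\smallskip
{\bf Step 3: proof of (b) and (c).}
Fix $x_0\in G\setminus H$ and put $S'=S^{-1}S\cup\{x_0\}$. Consider a loop $\gamma_1\cdots\gamma_t$ as in Lemma \ref{lem:green}, with the corresponding word $R$ and arcs $p_i$.

If the label of $\gamma_i$ represents an element of $H$, then $p_i$ lifts to a subpath of a line whose ends are within $\varepsilon+\eta$ of $H$, where $\eta$ is a quasiconvexity constant of $H$. If the label represents an element of $S'$, then $\|p_i\|$ is bounded independently of $n$. In both cases, for large $n$, Lemma \ref{lem:lines}(i) and \eqref{eq:small} give
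\begin{equation}\label{eq:Hside}
\|p_i\|<\mu\|R\|.
\end{equation}

Now suppose that $\gamma_i$ is geodesic in $\bar G$, and let $\gamma_i'$ be the subpath corresponding to $p_i$. Going round the rest of the loop labelled by $R$ shows that $\|\gamma_i'\|\le\|R\|-\|p_i\|+2\varepsilon$. Since $R$ is quasigeodesic in $G$, we also have $\lambda\|p_i\|-c\le\|\gamma_i'\|+2\varepsilon$. Hence, for large $n$,
\begin{equation}\label{eq:geoside}
\|p_i\|\le\frac{\|R\|+4\varepsilon+c}{1+\lambda}\le\Bigl(1-\frac{\lambda}{2}+\mu\Bigr)\|R\|\le(1-29\mu)\|R\|.
\end{equation}
Three arcs satisfying \eqref{eq:Hside} and one satisfying \eqref{eq:geoside} have total length less than $(1-23\mu)\|R\|$. Thus Lemma \ref{lem:green} excludes every loop whose arcs satisfy \eqref{eq:Hside} with at most one exception, the exception satisfying \eqref{eq:geoside}. We use this three times.

First, let $h\in H$ and let $W$ be a shortest word representing $\varphi(h)$. The bigon formed by $W$ and a geodesic word for $h$ must have a label that is trivial in $G$. So $W$ represents $h$, and $|\varphi(h)|=|h|$. Hence $\varphi$ is injective on $H$, and $\varphi(H)$ is undistorted, that is, quasiconvex.

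Second, if $x\in S'$, $h\in H$ and $\varphi(x)=\varphi(h)$, the same argument gives $x=h$. Taking $h=1$ shows that $\varphi$ is injective on $S$. Taking $x=x_0$ shows that $\varphi(H)\ne\bar G$.

Third, suppose that $\bar y\varphi(h)\bar y^{-1}=\varphi(h')$, where $\bar y\in\bar G$ and $h,h'\in H\setminus\{1\}$. Let $W$ be a shortest word for $\bar y$, and let $y\in G$ be the element it represents. For $u\in\N$ consider the quadrangle in the Cayley graph of $\bar G$ whose sides are labelled by $W$, a geodesic word for $h^u$, the word $W^{-1}$, and a geodesic word for $(h')^{-u}$. The distance between its first and third sides is at least $|h^u|-2\|W\|$. For large $u$ this exceeds $\max_i\|R_i\|+2\varepsilon$, so arcs cannot be present on both of these sides. Hence the label is trivial in $G$, that is, $yh^uy^{-1}=(h')^u$. As $H$ is malnormal and $G$ is torsion-free, $y\in H$. Thus $\varphi(H)$ is malnormal.
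\end{proof}

\section{Maximal subgroups of the limit group}\label{sec:limit}

We apply Theorem \ref{thm:step} twice at each stage. The first application only serves to find a new finite quotient in which $H$ and $N$ have the same image. The second gives the next group of the sequence.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enumerate $\Gamma\times\Gamma$ as $(u_i,v_i)$, $i=1,2,\dots$. We construct normal subgroups
$$\{1\}=J_0\le J_1\le\dots\qquad\mbox{and}\qquad N=K_0\ge K_1\ge\dots$$
of $\Gamma$ such that, with $G_i=\Gamma/J_i$, the following hold (the last two for $i\ge1$):
\begin{itemize}
\item[(1)] $G_i\in\fC$, and $H$ embeds in $G_i$ as a proper malnormal quasiconvex subgroup $H_i$;
\item[(2)] $K_i$ has finite index in $\Gamma$, $J_i\le K_i$ and $HK_i=N$;
\item[(3)] if $u_i\notin J_{i-1}$, then $u_i\notin K_i$;
\item[(4)] if the image of $\langle u_i,v_i\rangle$ in $G_{i-1}$ is neither cyclic nor contained in a conjugate of $H_{i-1}$, then $K_i\le\langle u_i,v_i\rangle J_i$.
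\end{itemize}
Conditions (1) and (2) hold for $i=0$. Assume that $J_{i-1}$ and $K_{i-1}$ have been found.

If $u_i\in J_{i-1}$, put $K_i=K_{i-1}$. Otherwise apply Theorem \ref{thm:step} to $G_{i-1}$, with the trivial subgroup as the malnormal subgroup, and with
$$L=H_{i-1},\qquad K=K_{i-1}/J_{i-1},\qquad S=\{1,u_iJ_{i-1}\}.$$
We get a quotient $Q\in\fC$ of $\Gamma$, with kernel between $J_{i-1}$ and $K_{i-1}$, in which $u_i$ survives. The image of $H$ in $Q$ contains that of $K_{i-1}$, so it equals the image of $N$. By Lemma \ref{lem:agol}, $Q$ has a normal subgroup of finite index that lies in the image of $K_{i-1}$ and misses the image of $u_i$. Let $K_i$ be its preimage in $\Gamma$. Then $J_{i-1}\le K_i\le K_{i-1}$, $HK_i=N$ and $u_i\notin K_i$.

If the assumption in (4) fails, put $J_i=J_{i-1}$. Otherwise apply Theorem \ref{thm:step} to $G_{i-1}$ again, now with the malnormal subgroup $H_{i-1}$, with $L$ the image of $\langle u_i,v_i\rangle$, and with $K=K_i/J_{i-1}$. Let $G_i=\Gamma/J_i$ be the resulting quotient. In both cases (1)--(4) hold.

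Put $J=\bigcup_iJ_i$ and $G=\Gamma/J$, and let $\pi:\Gamma\to G$ be the natural map. For $j\ge i$ we have $J_j\le K_j\le K_i$. So $J\le K_i$ for all $i$, and in particular $J\le N$. By (3), the finite index subgroups $\pi(K_i)$ have trivial intersection. Hence $G$ is residually finite.

Any finite set of relations holding in $G$ already holds in some $G_i$. Therefore $G$ is torsion-free, $\pi$ is injective on $H$, and $\pi(H)$ is malnormal. For the same reason $\pi(H)\ne G$, because $\Gamma$ is finitely generated and each $H_i$ is proper. A proper malnormal subgroup of an infinite group has infinite index. This proves (a). From now on we write $H$ for $\pi(H)$.

Let $L\le G$ be non-abelian and not contained in a conjugate of $H$. We claim that $L$ has a $2$-generated subgroup with the same two properties. Take non-commuting $u,v\in L$. If they do not lie in a common conjugate of $H$, we are done. If $u,v\in H^x$, replace $v$ by an element of $L\setminus H^x$. By malnormality this element does not commute with $u$, and $H^x$ is the only conjugate of $H$ containing $u$. This proves the claim.

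Now $(u,v)=(\pi(u_i),\pi(v_i))$ for some $i$, and the assumption in (4) holds for this $i$. Consequently
\begin{equation}\label{eq:contains}
\pi(K_i)\le L,
\end{equation}
which proves (c).

A finite index subgroup of $G$ contains a finite index subgroup of $H$, so it is non-abelian. By (a) it does not lie in a conjugate of $H$. By \eqref{eq:contains} it contains some $\pi(K_i)$. Hence the profinite closure of $H$ is $\bigcap_iH\pi(K_i)$, which equals $\pi(N)$ by (2). This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
We write $H$ and $N$ for their images in $G$. The group $M$ is finitely generated, residually finite and non-abelian.

Suppose that $M\not\le N$, and let $L$ be a proper subgroup of $M$. We go through the cases of Theorem \ref{thm:main}(c). If $L$ has finite index, it is engulfed in $M$. If $L$ is abelian, it does not map onto a non-abelian finite quotient of $M$, so it is again engulfed. If $L\le H^x$, then $L$ lies in $M\cap N$, a proper finite index subgroup of $M$. Thus $M$ is MF.

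Suppose that $M\le N$. The subgroup $M\cap H$ has finite index in $H$, so it is finitely generated, non-abelian and of infinite index in $M$. Since $M$ is open and $H$ is dense in $N$, the subgroup $M\cap H$ is dense in $M$. Let $L\le M$ contain $M\cap H$ properly. Then $L$ is non-abelian. It lies in no conjugate of $H$, because by malnormality $H$ is the only conjugate containing $M\cap H$. So $L$ has finite index, and density gives $L=M$. Thus $M\cap H$ is maximal in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\Gamma$ be the free group with basis $x,y,z$. The free factor $H=\langle y,z\rangle$ is malnormal and quasiconvex. It lies in the kernel $N_0$ of the epimorphism $\Gamma\to\Z/d\Z$ sending $x$ to $1$ and $y,z$ to $0$. Let $\pi$ be given by Theorem \ref{thm:main} for $\Gamma$, $H$ and $N_0$, and put
$$G=\langle\pi(x),\pi(y)\rangle,\qquad N=G\cap\pi(N_0).$$
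The group $G$ is torsion-free and residually finite. Since $\ker\pi\le N_0$, we have $G/N\cong\Z/d\Z$ and $\pi(x)\notin\pi(N_0)$. In particular $G$ lies in no conjugate of $\pi(H)$. By malnormality $\pi(x)$ does not commute with $\pi(y)$. So $G$ has finite index in $\pi(\Gamma)$.

By Corollary \ref{cor:criterion}, $G$ is MF and $N\cap\pi(H)$ is a maximal subgroup of infinite index in $N$. This subgroup has finite index in $\pi(H)\cong H$, so it is free of finite rank.
\end{proof}

For $d=2$ the group $G$ is MF and so has the engulfing property, while its index $2$ subgroup $N$ has neither property. This proves Corollary \ref{cor:comm}.

\end{document}
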